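\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}\newcommand{\A}{\mathbb A}
\newcommand{\X}{{\bm{\mathsf X}}}\newcommand{\x}{{\bm{\mathsf x}}}
\newcommand{\y}{{\bm{\mathsf y}}}\newcommand{\z}{{\bm{\mathsf z}}}
\newcommand{\sdf}{\textsc{sdf}}\newcommand{\op}{{\mathrm{op}}}
\DeclareMathOperator{\past}{past}\DeclareMathOperator{\fut}{fut}\DeclareMathOperator{\cf}{cf}

\title{Action paths in stochastic decision forests:\\ Exact conditions and representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

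\begin{document}
\maketitle

\begin{abstract}
Rapsch showed that, under four assumptions, a set of time-indexed action paths induces an order consistent and maximal stochastic decision forest, and left open whether all relevant forests of this kind arise in that way. This paper replaces the assumptions with necessary and sufficient conditions and addresses the converse. Without qualification, the converse is false. It becomes true once a move may last for more than one instant, provided the random moves avoid a single uncountable configuration. More generally, under a tameness condition that is shown to be sharp, a forest is representable iff any two branches that leave the same history without a first move have the same coinitiality. For ordinal time and for continuous time, the representable forests are determined without a tameness condition.

\medskip\noindent\emph{Keywords:} Extensive form games, Stochastic decision forests, Action paths, Order trees\\
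\emph{JEL:} C73, D81 \qquad \emph{2020 MSC:} 91A18, 91A15, 06A06
\end{abstract}

\section*{Introduction}

This paper compares two ways of describing a dynamic decision problem under uncertainty. In the theory of Al\'os-Ferrer and Ritzberger \cite{AR05,AR08,AR16}, nodes are sets of outcomes, and no time axis is presupposed. Rapsch's stochastic decision forests \cite{R1,R2,R3} extend this theory to general exogenous noise. Applications, in contrast, usually start with a time axis and describe outcomes as paths of action. The passage from the second description to the first is provided by \cite[Theorem~2.15]{R1}: under four assumptions, action paths induce an order consistent and maximal stochastic decision forest. Whether every ``relevant'' forest with these two properties is obtained like this, that is, whether all its decision paths can be synchronised, is left open in \cite[Subsection~2.4]{R1}.

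For deterministic games in which each move has finitely many predecessors, the equivalence of trees and action sequences is well understood (see \cite{AR16,KL16,St19}). In continuous time, the closest work is that of Adam-Day \cite{AD22}, who determines when a tree whose branches are real intervals admits a continuous real grading. His theorem is used below. Trees that come with a grading by a total order appear in \cite{CMM25}. The timeability problem of \cite{JSC16} is a different one, since there the obstacle lies in the information sets of a finite game; see also \cite{Lu26} on time in infinite games. Here the obstacle lies in the forest itself, whose decision paths may have arbitrary and different order types.

The first step is to find out what the action path construction requires. Two of the four assumptions are exactly what is needed to obtain a stochastic decision forest. A third one attaches a unique instant to each move, and this is more than order consistency demands: a move may last for a while, as long as such pauses do not depend on the scenario (Theorem~\ref{thm:exact}). Conversely, representability over a given time axis, with or without pauses, is equivalent to the existence of a suitable assignment of instants to random moves (Theorem~\ref{thm:schedule}).

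The second and main step is to decide when such an assignment exists. Without pauses, it need not exist even for a choice between a Bermudan and an American option. With pauses, every order consistent and maximal stochastic decision forest is generated by action paths, unless it contains two mutually incomparable sequences of random moves running backwards in time, one countably infinite and one uncountable (Corollary~\ref{cor:universal}). This configuration is itself a counterexample. The corollary follows from an exact criterion for a class of forests called tame (Theorem~\ref{thm:main}), and the condition defining that class is sharp (Proposition~\ref{prop:sharp}). Finally, the forests representable in ordinal time and in continuous time are determined completely (Theorems~\ref{thm:ordinal} and~\ref{thm:real}). The ordinal case answers the original question affirmatively, without pauses, if ``relevant'' is taken to mean that the forest underlies a well-posed extensive form.

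Two remarks conclude the introduction. First, the results concern forests and their random moves. Exogenous information and adapted choices can be transported along a representation, but they are not claimed to take any particular form there. Second, the proofs are collected in the appendix, in the order of the sections.

\section*{Notation}
\begin{itemize}
\item[--] $\N=\{0,1,\dots\}$; $\R_+$ and $\Q_+$ are the non-negative reals and rationals; maps are identified with their graphs;
\item[--] the axiom of choice is assumed; cardinals are initial ordinals; limit ordinals are non-zero; $\cf\lambda$ is the cofinality of $\lambda$ (see \cite{Je03});
\item[--] $L^\op$ is the reverse of an order $L$; products of orders are lexicographic, the first coordinate being decisive;
\item[--] a subset of an order is \emph{coinitial} (\emph{cofinal}) iff every element of the order lies weakly after (before) some member of the subset.
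\end{itemize}

\section{Stochastic decision forests}\label{sec:sdf}

This section recalls the setting of \cite{R1}, introduces some order-theoretic language, and turns maximality into a condition on pairs of random moves.

\subsection{Basic definitions}

A \emph{decision forest} on a set $W$ of outcomes is a non-empty set $F$ of subsets of $W$, called \emph{nodes}, with two properties. First, the nodes containing a given node form a chain with a largest element, called a \emph{root}. Second, $w\mapsto\{x\in F\mid w\in x\}$ is a bijection from $W$ onto the set of maximal chains of $F$. These chains are the \emph{decision paths}; they are ordered in time, from larger to smaller nodes. A \emph{move} is a node that properly contains another node. The nodes contained in one root form a \emph{tree} of $F$.

Let $(\Omega,\mathscr E)$ be a non-empty measurable space. A \emph{stochastic decision forest} (\sdf) is a triple $(F,\pi,\X)$ as follows. $F$ is a decision forest, and $\pi\colon F\to\Omega$ is a surjection whose fibres are its trees; the root over $\omega$ is denoted by $W_\omega$. Further, $\X$ is a set of \emph{random moves}, that is, of maps $\x$ assigning a move in $\pi^{-1}(\omega)$ to each $\omega$ in a non-empty event $D_\x$, such that every move occurs as a value. Write
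\[ \x\preceq\y\quad\Longleftrightarrow\quad D_\x\supseteq D_\y\ \text{ and }\ \x(\omega)\supseteq\y(\omega)\text{ for all }\omega\in D_\y. \]
This is the relation $\ge_\X$ of \cite{R1}, written so that smaller means earlier. The \sdf{} is \emph{order consistent} iff $\x(\omega)\supseteq\y(\omega)$ for a single $\omega\in D_\x\cap D_\y$ implies $\x\preceq\y$. It is then \emph{maximal} iff there is no order consistent \sdf{} $(F,\pi,\bar\X)$ with $\bar\X\ne\X$ whose random moves are unions of members of $\X$.

The following facts are essentially contained in \cite{AR05} and \cite[Proposition~2.4]{R1}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item In a decision forest, nodes are non-empty, intersecting nodes are comparable, and the members of any chain have a common outcome. The moves are the nodes with at least two elements.
\item Conversely, let $F$ be a set of subsets of $W\ne\emptyset$ with the first three properties. If $F$ contains all singletons and each member lies in a maximal one, then $F$ is a decision forest on $W$.
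\item In an order consistent \sdf, random moves that agree in one scenario are equal. For $\omega\in D_\x$, evaluation at $\omega$ is an order isomorphism from $\{\z\mid\z\preceq\x\}$ onto the chain of nodes containing $\x(\omega)$.
\end{enumerate}
\end{lemma}

\subsection{Histories, cones, and forks}

Call a partially ordered set $(P,\preceq)$ a \emph{forest order} iff $\past(x)=\{y\mid y\preceq x\}$ is a chain for all $x$, and let $\fut(x)=\{y\mid x\preceq y\}$. A \emph{history} is a possibly empty chain containing the past of each of its elements. If $h,h'$ are histories and $x\in h$, $y\in h'$ are incomparable, then $x\notin h'$ and $y\notin h$, whence
\begin{equation}\label{eq:meet}
h\cap h'=\past(x)\cap\past(y).
\end{equation}

Among the elements lying strictly after all members of a history $h$, having a common weak predecessor outside $h$ is an equivalence relation. Its classes are the \emph{cones over $h$}. If $y$ lies in such a cone $C$, then $\fut(y)\subseteq C$, $\past(y)\setminus C=h$, and the chain $\past(y)\cap C$ is coinitial in $C$.

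A cone is \emph{open} iff it has no first element. Its \emph{coinitiality} $\chi(C)$, the least size of a coinitial subset, is then an infinite regular cardinal, and $C$ contains a strictly decreasing coinitial sequence of that length. Two distinct open cones over the same history are \emph{rivals}. A \emph{gap} is a non-empty history without last element over which there is an open cone.

Now consider an order consistent \sdf. Then $(\X,\preceq)$ is a forest order, and every $w\in W_\omega$ determines the history
\[ h_w=\{\x\in\X\mid\omega\in D_\x,\ w\in\x(\omega)\}. \]
A \emph{fork} is a history $h_v\cap h_w$ where $v,w$ are distinct outcomes of the same scenario (first kind), or where $h_v,h_w$ contain incomparable random moves $\x,\y$, respectively (second kind). By \eqref{eq:meet}, the forks of the second kind are the common pasts of incomparable random moves.

\subsection{Maximality}

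The \emph{arms} of two incomparable random moves $\x,\y$ are the chains $\past(\x)\setminus\past(\y)$ and $\past(\y)\setminus\past(\x)$. The pair is \emph{detached} iff $D_\z\cap D_{\z'}=\emptyset$ for all $\z$ in one arm and all $\z'$ in the other.

\begin{proposition}\label{prop:max}
An order consistent \sdf{} is maximal iff it has no detached pair with order isomorphic arms. In that case $\X$, if non-empty, has a first element.
\end{proposition}

The second statement is also contained in \cite[Lemma~2.3]{R1}.

\section{Action path stochastic decision forests}\label{sec:ap}

In this section, \cite[Theorem~2.15]{R1} is replaced with equivalences, and the representation problem is translated into a question about the order of random moves.

\subsection{Exact conditions}

\emph{Path data} $(\T,\A,W)$ consist of a total order $\T$ with minimum $0$, a set $\A$, and a set $W\subseteq\Omega\times\A^\T$ projecting onto $\Omega$. In \cite{R1}, $\A$ is a finite product of metric spaces. This plays no role here, since any set carries the discrete metric. For $t\in\T$, $\omega\in\Omega$, and $f\in\A^\T$, let
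\[ x_t(\omega,f)=\{(\omega,g)\in W\mid g=f\text{ on }[0,t)\},\qquad D_{t,f}=\{\omega\mid |x_t(\omega,f)|\ge2\}. \]
The \emph{induced triple} $(F,\pi,\X)$ consists of the set $F$ of all $x_t(w)$ and $\{w\}$ with $t\in\T$ and $w\in W$, the projection $\pi$ onto the scenario, and the set $\X$ of all maps $\x_t(f)=x_t(\cdot,f)$ on $D_{t,f}$, where $D_{t,f}\ne\emptyset$. The assumptions of \cite{R1} read as follows.
\begin{itemize}
\item[--] \textbf{AP.SDF0.} All $D_{t,f}$ belong to $\mathscr E$.
\item[--] \textbf{AP.SDF1.} If $w\in W$, $t\ne u$, and $x_t(w)=x_u(w)$, then this node is a singleton.
\item[--] \textbf{AP.SDF2.} For fixed $(\omega,f)\in\Omega\times\A^\T$, any family of non-empty sets of the form $x_t(\omega,f)$ has a common element.
\item[--] \textbf{AP.SDF3.} If $D_{t,f}$ and $D_{t,g}$ are non-empty and disjoint, there is $u<t$ such that $D_{u,f}\cap D_{u,g}\ne\emptyset$ and $f|_{[0,u)}\ne g|_{[0,u)}$.
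\end{itemize}
Path data satisfying all four are called \emph{action path \sdf{} data}, and \cite[Theorem~2.15]{R1} states that they induce an order consistent and maximal \sdf. The following weakening of AP.SDF1 allows for pauses that do not depend on the scenario.
\begin{itemize}
\item[--] \textbf{AP.SDF1$^*$.} If $x_t(\omega,f)=x_u(\omega,f)$ for some $\omega\in D_{t,f}$, then $\x_t(f)=\x_u(f)$.
\end{itemize}

\begin{thm}\label{thm:exact}
Let $(F,\pi,\X)$ be the triple induced by path data.
\begin{enumerate}
\item It is an \sdf{} iff AP.SDF0 and AP.SDF2 hold.
\item If it is an \sdf, it is order consistent iff AP.SDF1$^*$ holds.
\item If it is an order consistent \sdf, AP.SDF3 holds iff there is no detached pair. Hence AP.SDF3 implies maximality. Under AP.SDF1, it is equivalent to maximality.
\end{enumerate}
\end{thm}

Together with Proposition~\ref{prop:max}, this determines all path data for which the conclusion of \cite[Theorem~2.15]{R1} holds. Neither AP.SDF1 nor AP.SDF3 is necessary for that conclusion (Example~\ref{ex:all}).

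\subsection{Schedules and clocks}

Path data $(\T,\A,W')$ \emph{represent} an \sdf{} $(F,\pi,\X)$ on $W$ iff there is a bijection $\Phi\colon W\to W'$, of the form $\Phi(w)=(\omega,f_w)$ for $w\in W_\omega$, such that the induced random moves are exactly the maps $\Phi\x\colon\omega\mapsto\Phi(\x(\omega))$, $\x\in\X$. The \sdf{} is \emph{representable} iff some path data represent it.

The induced triple is then a copy of $(F,\pi,\X)$ with any missing singletons added as terminal nodes. By Lemma~\ref{lem:basic}, it is an \sdf{} with the same moves. If $F$ contains all singletons, a representation is simply an isomorphism. An \sdf{} without moves is trivially representable, so \emph{from now on $\X\ne\emptyset$ is assumed}.

\begin{definition}
A \emph{schedule} for a forest order $P$ on a total order $\T$ is a family $(\T_x)_{x\in P}$ of non-empty subsets of $\T$ such that:
\begin{enumerate}
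\item if $x\prec y$, then $t<u$ for all $t\in\T_x$ and $u\in\T_y$;
\item for each $y\in P$, the set $\bigcup_{x\preceq y}\T_x$ is an initial segment of $\T$.
\end{enumerate}
It is a \emph{clock} iff all $\T_x$ are singletons. For a history $h$, let $\T_h=\bigcup_{x\in h}\T_x$. A schedule for the random moves of an order consistent \sdf{} is \emph{separating} iff, for every fork $h$, the set $\T_h$ has a greatest element or $\T\setminus\T_h$ is non-empty without least element.
\end{definition}

One may read $\T_x$ as the period spent at $x$. Separation ensures that there is an instant at which outcomes parting at a fork can take different actions.

\begin{thm}\label{thm:schedule}
Consider an order consistent \sdf{} and a total order $\T$ with minimum.
\begin{enumerate}
\item The \sdf{} is represented by path data with time axis $\T$ iff it has a separating schedule on $\T$.
\item It is represented by action path \sdf{} data with time axis $\T$ iff it is maximal and has a separating clock on $\T$.
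\item It is representable iff $\X$ has a first element and a schedule on some total order.
\end{enumerate}
\end{thm}

In particular, representability depends on the order $(\X,\preceq)$ alone, and not on the domains of the random moves.

\section{Synchronisation of decision paths}\label{sec:sync}

It remains to decide when schedules exist. This is done first for an unrestricted time axis, and then for ordinal and continuous time. Examples showing the limits of the results conclude the section.

\subsection{General time}

A cone with a first move can wait at that move while other cones are dealt with. An open cone offers no place to wait, so rivals must start simultaneously. The main theorem says that, for tame forests, the only resulting constraint is the equality of two cardinals.

\begin{definition}
A \emph{ladder} in an open cone $C$ is a strictly decreasing coinitial sequence $(c_\xi)_{\xi<\chi(C)}$ in $C$ such that, for every limit ordinal $\lambda<\chi(C)$, the history $\bigcap_{\xi<\lambda}\past(c_\xi)$ has an at most countable cofinal subset. A forest order is \emph{tame} iff every cone that has a rival has a ladder. It is \emph{balanced} iff any two rivals have the same coinitiality.
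\end{definition}

Tameness is automatic if all rivals have countable coinitiality, because there is then no limit ordinal to consider. It is also automatic if every gap has a countable cofinal subset, and in particular if there are no gaps, because each history in the definition has a last element or is a gap.

\begin{thm}\label{thm:main}
Let $(F,\pi,\X)$ be an order consistent \sdf{} that is maximal or, more generally, has a first random move. If it is representable, then $\X$ is balanced. If $\X$ is tame, the converse holds as well.
\end{thm}

\begin{corollary}\label{cor:universal}
Every order consistent and maximal \sdf{} is representable, unless there are strictly decreasing sequences $(\x_n)_{n\in\N}$ and $(\y_\xi)_{\xi<\aleph_1}$ in $(\X,\preceq)$ such that each $\x_n$ is incomparable with each $\y_\xi$. In particular, it is representable if no decision path contains a copy of $\aleph_1^\op$. If $\X$ is countable, the time axis can be taken to be $\Q_+$.
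\end{corollary}

The corollary applies whenever each decision path is countable, well-ordered, or embeddable into $\R_+\times\alpha$ for some ordinal $\alpha$. The last case covers continuous time with instantaneous reactions, in the spirit of \cite{R3}. These types may be mixed freely within a forest, and there is no restriction on the branching or on the scenario space.

\subsection{Ordinal time and continuous time}

\begin{thm}\label{thm:ordinal}
An \sdf{} is represented by action path \sdf{} data with a well-ordered time axis iff it is order consistent and maximal, its decision paths are well-ordered, and any two distinct outcomes of one scenario lie in a smallest common node.
\end{thm}

By \cite{AR08,R2}, the forest of a well-posed extensive form is \emph{up-discrete} and \emph{regular}: its decision paths are well-ordered, and the nodes properly containing a given non-root node have an infimum with respect to inclusion. This implies the last condition of the theorem. Indeed, the common nodes of $v\ne w$ are the strict predecessors both of the first node containing $v$ but not $w$ and of the first node containing $w$ but not $v$. Their infimum therefore contains $v$ and $w$. Hence every order consistent and maximal \sdf{} underlying a well-posed extensive form is represented by action path \sdf{} data.

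\begin{thm}\label{thm:real}
An order consistent \sdf{} is represented by path data with time axis $\R_+$ iff
\begin{enumerate}
\item every fork has a last element,
\item $\X$ has no gap, and
\item there is a strictly increasing map $(\X,\preceq)\to\R$.
\end{enumerate}
It is represented by action path \sdf{} data with time axis $\R_+$ iff, in addition, it is maximal and no random move has an immediate predecessor.
\end{thm}

The third condition cannot be checked path by path: by \cite{AD22}, it fails for some trees all of whose maximal chains are real intervals.

\subsection{Examples and limits}

The following result shows that the ladder condition cannot be waived for any order type of cones. A cone without a ladder cannot be synchronised with the chain $\kappa^\op\times\N$ of the same coinitiality $\kappa$, although this chain has the ladder $((\xi,0))_{\xi<\kappa}$.

\begin{proposition}\label{prop:sharp}
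Let $C$ be an open cone in a forest order that has a schedule. If $C$ has a rival isomorphic to $\chi(C)^\op\times\N$, then $C$ has a ladder.
\end{proposition}

Every forest order $P$ with a first element occurs as the order of moves of a decision tree. Take as outcomes the elements and the maximal chains of $P$, and as nodes the singletons and the sets $\fut(x)\cup\{c\mid c\text{ is a maximal chain with }x\in c\}$, $x\in P$. By Lemma~\ref{lem:basic}, this gives an \sdf{} on a singleton $\Omega$, which is trivially order consistent and maximal. Denote it by $S(L,L')$ in case $P$ consists of a first element followed by two mutually incomparable chains $L$ and $L'$. It models the choice between two stopping problems with exercise dates $L$ and $L'$.

\begin{example}\label{ex:all}
\begin{enumerate}
\item $S(\{1,2,\dots\},(0,\infty))$, the choice between a Bermudan and an American option, is represented by path data on $\R_+$, but by no action path \sdf{} data on any time axis.
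\item Now let there be two scenarios, both events, with trees built as above from $P=\N$ and $P=\R_+$. Let the two roots form one random move, and let all other random moves have singleton domains. This \sdf{} is order consistent, maximal, and represented on $\R_+$, but every representation violates AP.SDF3.
\item $S(\N^\op,\aleph_1^\op)$ is not representable at all.
\item For $E\subseteq\aleph_1$, obtain $L_E$ from $\aleph_1^\op$ by replacing each $\xi\in E$ with a copy of $\aleph_1$. Then $S(L_E,\aleph_1^\op\times\N)$ is balanced, and it is representable iff $E$ is disjoint from some closed unbounded subset of $\aleph_1$.
\end{enumerate}
\end{example}

\section*{Conclusion}

Action paths with one instant per move do not generate all order consistent and maximal stochastic decision forests, although they do generate those underlying well-posed extensive forms. Once scenario-independent pauses are admitted, they generate all forests of this kind that avoid one uncountable configuration. For such forests, presupposing a time axis entails no loss of generality.

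For forests that are not tame, Theorem~\ref{thm:schedule} remains an exact criterion, but no structural test like that of Theorem~\ref{thm:main} is obtained here. By the last example, such a test would have to detect stationary subsets of $\aleph_1$. Likewise, the existence of clocks has been reduced to structural conditions only for ordinal time and for $\R_+$.

\appendix
\section{Proofs}

\subsection{Section~\ref{sec:sdf}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(Ad 1): Every chain extends to a maximal one, and the maximal chains are the sets $\{x\mid w\in x\}$. This gives the first three properties, and shows that singletons are not moves. A node that is not a move lies on exactly one maximal chain and is thus a singleton.

(Ad 2): The nodes containing a given node form a chain with a largest element. Each set $\{x\mid w\in x\}$ is a chain. As it contains $\{w\}$, it is maximal and determines $w$. Every maximal chain has a common outcome and is therefore of this form.

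(Ad 3): Agreement in one scenario gives $\x\preceq\y\preceq\x$. Every node containing $\x(\omega)$ is a move, hence equals $\z(\omega)$ for a unique $\z$. Order consistency translates inclusion into $\preceq$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
(Ad necessity): Let $\varphi\colon A\to B$ be an isomorphism between the arms of a detached pair. For $\z\in A$, put $\beta(\z)=\beta(\varphi\z)=\z\cup\varphi\z$, and put $\beta(\z)=\z$ outside $A\cup B$. Then $(F,\pi,\beta(\X))$ is an \sdf, and $\beta(\X)\ne\X$. It is order consistent provided $\z\preceq\z'$ implies $\beta(\z)\preceq\beta(\z')$. This is clear if $\z'\notin A\cup B$. If $\z'\in A$, then either $\z\in A$ and $\varphi\z\preceq\varphi\z'$, or $\z$ lies in the common past and $\z\preceq\varphi\z'$. Either way the implication holds, and the case $\z'\in B$ is symmetric. So the \sdf{} is not maximal.

(Ad sufficiency): Let $\bar\X\ne\X$ witness non-maximality. By Lemma~\ref{lem:basic}, Part~3, each $\x\in\X$ is contained in exactly one $\beta(\x)\in\bar\X$, and distinct random moves with the same image have disjoint domains. By the same lemma, $\beta$ maps $\past(\x)$ isomorphically onto the past of $\beta(\x)$. As $\bar\X\ne\X$, there are $\x\ne\y$ with $\beta(\x)=\beta(\y)$. They are incomparable, and there is an isomorphism $\varphi\colon\past(\x)\to\past(\y)$ with $\beta\circ\varphi=\beta$. It fixes the common past and thus maps one arm $A$ onto the other arm $B$. Given $\z\in A$ and $\z'\in B$, let $\z_0$ be the earlier of $\z$ and $\varphi^{-1}\z'$. Then $D_\z\cap D_{\z'}\subseteq D_{\z_0}\cap D_{\varphi\z_0}=\emptyset$. So the pair is detached.

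(Ad first element): Every past has a first element, all of whose values are roots. Two distinct such elements have disjoint domains and form a detached pair with singleton arms.
\end{proof}

\subsection{Section~\ref{sec:ap}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(Ad 1): The members of $F$ containing $w$ are $\{w\}$ and the $x_t(w)$. Hence intersecting members are comparable, and the maximal ones are the sections of $W$ over the scenarios. The values of the $\x_t(f)$ are exactly the members with at least two elements. By Lemma~\ref{lem:basic}, the triple is thus an \sdf{} iff AP.SDF0 holds and every chain has a common outcome.

The latter property evidently implies AP.SDF2. Conversely, assume AP.SDF2. A chain containing a singleton has a common outcome. Any other non-empty chain has the form $\{x_{t_j}(\omega,f_j)\mid j\in J\}$. Since any two members intersect, the restrictions $f_j|_{[0,t_j)}$ are compatible and have a common extension $f$. Now apply AP.SDF2 to $(\omega,f)$.

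(Ad 2): Necessity follows from Lemma~\ref{lem:basic}, Part~3. Conversely, assume AP.SDF1$^*$ and let $\x(\omega)\supseteq\y(\omega)$. Choose $(\omega,f)\in\y(\omega)$. Then $\x=\x_t(f)$ and $\y=\x_u(f)$ for some $t,u$. If $t\le u$, then $\x\preceq\y$. If $t>u$, then $\x(\omega)=\y(\omega)$, whence $\x=\y$.

(Ad 3): Choosing an outcome in a value of the later random move, as just done, we obtain for random moves $\x_t(f)$ and $\x_u(g)$ with $t\le u$:
\begin{equation}\label{eq:past}
\past(\x_u(g))=\{\x_s(g)\mid s\le u\},\qquad \x_t(f)\preceq\x_u(g)\iff f=g\text{ on }[0,t).
\end{equation}
Consider random moves $\x_t(f),\x_t(g)$ and let $K=\{s\le t\mid f|_{[0,s)}\ne g|_{[0,s)}\}$. By \eqref{eq:past}, they are incomparable iff $K\neq\emptyset$, and then their arms are $\{\x_s(f)\mid s\in K\}$ and $\{\x_s(g)\mid s\in K\}$. Domains shrink over time, so the pair is detached iff $K\ne\emptyset$ and $D_{s,f}\cap D_{s,g}=\emptyset$ for all $s\in K$. This says exactly that AP.SDF3 fails at $(t,f,g)$.

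If $\x_t(f),\x_u(g)$ is any detached pair, with $t\le u$, then $\x_t(f),\x_t(g)$ is detached as well, by \eqref{eq:past} and \eqref{eq:meet}. This proves the first equivalence. Under AP.SDF1, both arms of the latter pair are isomorphic to $K$. The remaining claims follow from Proposition~\ref{prop:max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
(Ad 1, necessity): Identify $W$ with $W'$ and let
\begin{equation}\label{eq:induced}
\T_\x=\{t\mid\x=\x_t(f)\text{ for some }f\}.
\end{equation}
If $\x=\x_t(f)\in h_w$, then $f_w=f$ on $[0,t)$, whence $\x=\x_t(f_w)$. Together with \eqref{eq:past}, this shows that \eqref{eq:induced} is a schedule.

Let $h=h_v\cap h_w$ be a fork such that $\T_h$ has no greatest element. Then $f_v=f_w$ on $\T_h$. For a fork of the first kind, $f_v\ne f_w$. For one of the second kind, the times of the incomparable $\x\in h_v$ and $\y\in h_w$ lie after $\T_h$. In both cases, $\T_h\ne\T$. Suppose that $\T_h=[0,t)$ for some $t$. In the first case, $x_t(w)$ contains $v$ and $w$. In the second, $\x_t(f_v)=\x_t(f_w)$ is a random move in the past of both $\x$ and $\y$. Either way $\x_t(f_w)\in h$, so $t\in\T_h$, a contradiction.

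(Ad 1, sufficiency): Given a separating schedule, let $K(v,w)=\T_{h_v\cap h_w}$. Write $v\sim_t w$ iff $v=w$ or $K(v,w)$ contains an element greater than $t$. This is an equivalence relation, because the histories $h_u\cap h_v$ and $h_v\cap h_w$ are nested and the smaller one is contained in $h_u\cap h_w$. Let $\A$ be the power set of $W$ and $f_w(t)$ the $\sim_t$-class of $w$. Then
\begin{equation}\label{eq:agree}
t\in K(v,w)\quad\Longrightarrow\quad f_v=f_w\text{ on }[0,t).
\end{equation}
If $v,w$ define a fork, then $f_v\ne f_w$ and the converse of \eqref{eq:agree} holds. Indeed, if $K(v,w)$ has a greatest element, the two paths differ there. Otherwise, they differ at every point of $\T\setminus K(v,w)$, a non-empty set without least element. In particular, $\Phi(w)=(\omega,f_w)$ is injective. Let $W'$ be its image.

We claim that $\x_t(f_w)=\Phi\x$ whenever $\x\in h_w$ and $t\in\T_\x$. Fix any $\omega\in\Omega$ and let $V=\{v\in W_\omega\mid f_v=f_w\text{ on }[0,t)\}$. If $\omega\in D_\x$, then $\x(\omega)\subseteq V$ by \eqref{eq:agree}, so $|V|\ge2$. Conversely, suppose $|V|\ge2$ and let $v\in V$. The converse of \eqref{eq:agree}, applied to $v$ and another element of $V$, gives $\y\in h_v$ with $t\in\T_\y$. If $\y\ne\x$, these two are incomparable, as they share a time. Then $v,w$ define a fork, whence $t\in K(v,w)$. This is impossible, since all elements of that fork strictly precede $\x$. Thus $\y=\x$, that is, $\omega\in D_\x$ and $v\in\x(\omega)$. The claim follows.

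Finally, let $\x_t(f)$ be any induced random move. There are distinct $v,w$ of one scenario with $f_v=f_w=f$ on $[0,t)$. Hence $t\in\T_\x$ for some $\x\in h_w$, and $\x_t(f)=\Phi\x$. So the data represent the \sdf, and \eqref{eq:induced} returns the given schedule.

(Ad 2): Any representing data satisfy AP.SDF0, AP.SDF1$^*$, and AP.SDF2, by Theorem~\ref{thm:exact}. They therefore satisfy AP.SDF1 iff \eqref{eq:induced} is a clock. In that case, they satisfy AP.SDF3 iff the \sdf{} is maximal. Now use Part~1 and its proof.

(Ad 3): In a representation, $\x_0(f)$ is a first random move. Conversely, take a schedule on a total order $\mathbb S$. After appending a point, we may assume that $\mathbb S$ has a greatest element that is not used. On $\{0\}\cup(\mathbb S\times\Q)$, with $0$ a new minimum, assign $\mathbb S_\x\times\Q$ to $\x$, and additionally assign $0$ to the first random move. This is a schedule. Every fork $h$ contains the first random move, so the complement of its set of times is $(\mathbb S\setminus\mathbb S_h)\times\Q$. This set is non-empty and has no least element. Part~1 applies.
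\end{proof}

\subsection{Section~\ref{sec:sync}}

The proof of Theorem~\ref{thm:main} is prepared by three lemmata.

\begin{lemma}\label{lem:coinit}
Let a forest order have a schedule on $\T$, and let $C$ be an open cone over $h$. Then $\T\setminus\T_h$ is non-empty, has no least element, and has coinitiality $\chi(C)$.
\end{lemma}

\begin{proof}
For $y\in C$, the set $\T_{\past(y)}\setminus\T_h$ is a non-empty initial segment of $\T\setminus\T_h$. It is the ordered sum of the non-empty sets $\T_x$ over the chain $C\cap\past(y)$, which has no first element and has coinitiality $\chi(C)$.
\end{proof}

Let $(c_\xi)_{\xi<\kappa}$ be a ladder in $C$. For a limit ordinal $\lambda<\kappa$, put
\[ G_\lambda=\bigcap_{\xi<\lambda}\past(c_\xi),\qquad C_\lambda=\bigcup_{\xi<\lambda}\fut(c_\xi). \]
Any predecessor of an element of $C_\lambda$ is comparable with $c_\xi$ for all sufficiently large $\xi<\lambda$, and so lies in $C_\lambda$ or in $G_\lambda$. Hence $C_\lambda$ is an open cone over $G_\lambda$, of coinitiality $\cf\lambda$.

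Call the ladder \emph{strict} iff no $G_\lambda$ has a last element. The histories at the limit stages of a subsequence are among the $G_\lambda$. Thus a strict ladder of $C$ has a subsequence that is a strict ladder of $C_\lambda$, and each of its tails is a strict ladder of $C$.

In the next two lemmata, \emph{$P$ is a non-empty balanced forest order in which every cone with a rival has a strict ladder}. For $a\prec b$, the set $[a,b\rangle=\fut(a)\setminus\fut(b)$ is called a \emph{stretch}. A \emph{cell} is a stretch or a set $\fut(a)$. The first of the two lemmata distributes one cone along a chain in another.

\begin{lemma}\label{lem:host}
Let $C$ and $M$ be open cones with strict ladders $(c_\xi)_{\xi<\kappa}$ and $(z_\xi)_{\xi<\kappa}$. There are a partition of $C$ into cells and a map $\eta\colon C\to M\cap\past(z_0)$, constant on each cell, such that:
\begin{itemize}
\item[(a)] if $x\prec y$ lie in different cells, then $\eta(x)\prec\eta(y)$;
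\item[(b)] if $y\in C$, $z\in M$, and $z\preceq\eta(y)$, then $\{x\in C\mid x\preceq y,\ z\preceq\eta(x)\}$ has a first element.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\kappa$. For $\kappa=\aleph_0$, there are no limit stages and the induction hypothesis is not needed. Let $G_\lambda,C_\lambda$ be as above, and let $H_\lambda,M_\lambda$ be their analogues for $(z_\xi)$.

(Construction): For each limit $\lambda<\kappa$, choose strictly increasing sequences indexed by $\N$ that are cofinal in $G_\lambda$ and $H_\lambda$ and start at $c_\lambda$ and $z_\lambda$, respectively. Let $E$ consist of all $z_\xi$ and all terms chosen in the $H_\lambda$. Matching equal indices gives an order embedding $e\mapsto a_e$ of $E$ into $C$ with $a_{z_\xi}=c_\xi$. It maps $E\cap H_\lambda$ into $G_\lambda$ and $E\setminus H_\lambda$ into $C_\lambda$.

For each $z\in M\cap\past(z_0)$, there is a first $z^+\in E$ with $z\preceq z^+$. To see this, suppose $z\notin E$ and let $\xi$ be least with $z_\xi\preceq z$. If $\xi=\zeta+1$, then $z^+=z_\zeta$. Otherwise $\xi$ is a limit, $z\in H_\xi$, and $z^+$ is a term of the sequence chosen in $H_\xi$.

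Let $Q_e$ be the set of $y\in C$ for which $e$ is the last element of $\{e'\in E\mid a_{e'}\preceq y\}$. Then $Q_{z_0}=\fut(c_0)$. Any other $e$ has an immediate successor $e'$ in $E$, and $Q_e=[a_e,a_{e'}\rangle$. Put $\eta=e$ on the cell $Q_e$.

If $y\in C$ lies in no $Q_e$, then the least $\lambda$ with $c_\lambda\preceq y$ is a limit, and $y$ lies in a cone over $G_\lambda$ other than $C_\lambda$. Call such cones \emph{side cones}. For $y$ in a side cone over $G_\lambda$, we have $\{e\mid a_e\preceq y\}=E\cap H_\lambda$. Hence the side cones and the $Q_e$ partition $C$, and no side cone meets $\past(c_0)$. A side cone with a first element is declared a cell, with $\eta=z_0$. An open side cone over $G_\lambda$ is a rival of $C_\lambda$, so it has a strict ladder of length $\cf\lambda<\kappa$. Partition it and define $\eta$ on it by the induction hypothesis, applied to it and to $M_\lambda$ with a subsequence of $(z_\xi)$. In both cases, $\eta$ maps the side cone into $M_\lambda$.

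(Ad (a)): If $x$ lies in a side cone, so does $y$, and the induction hypothesis applies. Otherwise $x\in Q_e$, so $a_e\preceq y$. If $y\in Q_{e'}$, then $e\prec e'$. If $y$ lies in a side cone over $G_\lambda$, then $e\in H_\lambda$, while $\eta(y)\in M_\lambda$.

(Ad (b)): If $a_{z^+}\preceq y$, then $a_{z^+}$ is the first element sought. Indeed, each earlier element of $C$ lies in some $Q_e$ with $e\prec z^+$, that is, with $e\prec z$. Now suppose $a_{z^+}\not\preceq y$. Then $y$ lies in no $Q_e$, for $z\preceq e$ would give $z^+\preceq e$. So $y$ lies in a side cone over some $G_\lambda$, and $z^+\notin H_\lambda$. Since $E\cap H_\lambda$ is cofinal in $H_\lambda$, it follows that $z\in M_\lambda$. As $\eta$ maps $C\cap G_\lambda$ into $H_\lambda$, the set in (b) is contained in the side cone. Its first element is that of the side cone, if there is one, and is provided by the induction hypothesis otherwise.
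\end{proof}

The next lemma arranges all of $P$ on a single line so that, at any position, a path that is still unfinished has a next element at which to wait. Decomposing order trees into chains is a standard device (compare \cite{AD22,Co21}). What is needed in addition here is to interleave the pieces in a way that survives limit stages.

\begin{lemma}\label{lem:serial}
There is a total order $\le$ on $P$, extending $\preceq$, such that $Z(t,y)=\{x\preceq y\mid t\le x\}$ has a first element whenever $t\le y$.
\end{lemma}

\begin{proof}
Call a non-empty $B\subseteq P$ a \emph{bush} iff $\fut(y)\subseteq B$ for all $y\in B$ and $\past(y)\setminus B$ does not depend on $y\in B$. Equivalently, $B$ is a union of cones over one history. The sets $P$ and $\fut(a)$ are bushes. By the first description, so is every non-empty intersection of bushes. A \emph{block} is a bush, a stretch, or an \emph{atom} $\{z\}$. Each block is labelled with its kind and, if it is a stretch, with its two endpoints.

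\smallskip(Splitting a block): Let $R$ be a bush or a stretch. If $R=[a,b\rangle$, put $B=\fut(a)$. If $R$ is a bush, put $B=R$ and choose any $b\in B$. Let $S=B\cap\past(b)$. We partition $R$ into \emph{sub-blocks}, and give each of them, with at most one exception, a \emph{host} in $S$.

Each $z\in S\cap R$ gives an atom with host $z$. If $R$ is a bush, then $\fut(b)\setminus\{b\}$, if non-empty, is a bush and is the sub-block without host. The remaining elements of $R$ are those $y\in B$ that are incomparable with $b$. Group them into sets $B_h$ according to the value of $h=\past(y)\cap\past(b)$. By \eqref{eq:meet}, each $B_h$ is a union of cones over $h$, hence a bush. There are three rules.
\begin{itemize}
\item[(i)] If $S\setminus h$ has a first element $z$, then $B_h$ is a sub-block with host $z$, called \emph{urgent}. Since $h=\past(z)\setminus\{z\}$, each host has at most one urgent sub-block.
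\item[(ii)] Otherwise, each cone over $h$ in $B_h$ that has a first element is a sub-block with host $b$.
\item[(iii)] In the situation of (ii), the cone $M$ over $h$ containing $b$ is open, and each open cone $C$ over $h$ in $B_h$ is a rival of it. Apply Lemma~\ref{lem:host} to $C$ and $M$, using a strict ladder of $M$ within $\past(b)$. The cells become sub-blocks, with hosts given by $\eta$.
\end{itemize}
All sub-blocks within $B_h$ have hosts in $S\setminus h$. Order the sub-blocks of $R$ by their hosts, and put the one without host last. Among those with the same host, put the urgent one first, the atom last, and the others in any total order. If $x\prec y$ lie in different sub-blocks, that of $x$ comes first. For $x\in S$, this follows from the location of the hosts. For $x\in B_h$, both lie in one cone over $h$, and it follows from Lemma~\ref{lem:host}(a). Fix one such splitting for every bush and every stretch.

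\smallskip(The order): For $x\in P$, define blocks $R_\gamma(x)$ recursively until an atom is reached. Let $R_0(x)=P$, let $R_{\gamma+1}(x)$ be the sub-block of $R_\gamma(x)$ containing $x$, and take intersections at limit stages. Every non-atomic sub-block of a block $R$ is contained in a bush that is contained in $R$. Hence these intersections are bushes, and they are labelled as such. Non-atomic sub-blocks are proper subsets, so the recursion ends at the atom $\{x\}$.

For $x\ne y$, there is a last $\gamma$ with $R_\gamma(x)=R_\gamma(y)$, since agreement passes to limit stages. Let $x<y$ iff the sub-block $R_{\gamma+1}(x)$ precedes $R_{\gamma+1}(y)$. This lexicographic rule defines a total order that extends $\preceq$ and in which each $R_\gamma(x)$ is an interval.

\smallskip(Verification): Let $t\le y$ and $Z=Z(t,y)$. If $t\preceq y$, then $t$ is first in $Z$. Assume $t\not\preceq y$. Let $R$ be the last common block of $t$ and $y$, with $b$ and $S$ as above, and let $Q$ be its sub-block containing $t$. Then $y$ lies in a later sub-block, and $Z\subseteq R$.

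\emph{Case 1: $Q$ meets $\past(y)$.} Then $Q$ is not an atom, as $t\not\preceq y$, and not a bush, as $y\notin Q$. So $Q=[a',b'\rangle$ with $b'\preceq y$. Let $z$ be the host of the sub-block of $Q$ containing $t$, so that $a'\preceq z\preceq b'$. We have $t\le z$: if $z\prec b'$, this is because the atom is last among the sub-blocks with host $z$, and if $z=b'$, because $b'$ comes after the interval $Q$. Any $x\prec z$ either comes before the interval $Q$ or forms an atom of $Q$ with an earlier host, so $x<t$. Thus $z$ is first in $Z$.

\emph{Case 2: $Q$ does not meet $\past(y)$.} Then $Z$ consists of those $x\preceq y$ lying in sub-blocks of $R$ after $Q$. As $Q$ is not last, it has a host $z$. If $z\preceq y$, then $z\in R$, and the atom $\{z\}$ comes after $Q$. The strict predecessors of $z$ in $R$ form atoms before $Q$. So $z$ is first in $Z$.

Suppose $z\not\preceq y$. Then $b\not\preceq y$. Also $y\notin S$, since otherwise $y\prec z$ and the atom $\{y\}$ would precede $Q$. Hence $y$ lies in a cone $C\subseteq B_h$ over some $h$, and $z\in S\setminus h$. The elements of $h\cap R$ form atoms before $Q$, so $Z\subseteq C$.

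Rule~(i) cannot apply to $h$: the urgent block $B_h$ would be the first sub-block with a host in $S\setminus h$, and could not come after $Q$. Under rule~(ii), the first element of $C$ is first in $Z$. Under rule~(iii), we have $z\preceq\eta(y)$, and $Z$ is contained in the set from Lemma~\ref{lem:host}(b). Let $x_0$ be the first element of that set. If $x_0\in Z$, we are done. Otherwise, the cell of $x_0$ precedes $Q$. It then meets $\past(y)$ without containing $y$, so it is a stretch $[a',b'\rangle$ with $b'\preceq y$. By Lemma~\ref{lem:host}(a), $z\preceq\eta(x_0)\prec\eta(b')$, whence $b'\in Z$. Every $x\prec b'$ lies in that stretch or precedes $a'$, so $x<t$. Thus $b'$ is first in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Theorem~\ref{thm:schedule} and Lemma~\ref{lem:coinit}.

Let $\X$ be tame and balanced, and put $P=\X\times\N$. A history of $P$ either has a last element $(\x,n)$, in which case the only cone over it is $\fut(\x,n+1)$, or equals $h\times\N$ for a history $h$ of $\X$. In the latter case, its cones are the sets $C\times\N$, with $C$ a cone over $h$. Such a cone is open iff $C$ is, and then has the same coinitiality. A ladder $(c_\xi)$ of $C$ gives the strict ladder $((c_\xi,0))$ of $C\times\N$, whose histories at limit stages are the $G_\lambda\times\N$. So Lemma~\ref{lem:serial} applies to $P$.

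On $\T=(P,\le)$, define
\[ \T_x=\{t\le x\mid x'<t\text{ for all }x'\prec x\},\qquad x\in P. \]
Then $x\in\T_x$, and $\T_x$ lies strictly before $\T_y$ if $x\prec y$. If $t\le y$, then $t\in\T_x$ for the first element $x$ of $Z(t,y)$. Hence $\bigcup_{x\preceq y}\T_x=\{t\mid t\le y\}$, and we have a schedule for $P$. Consequently, $\T_\x=\bigcup_{n\in\N}\T_{(\x,n)}$ is a schedule for $\X$. Theorem~\ref{thm:schedule}, Part~3, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
If one of two rivals has uncountable coinitiality, it contains a sequence $(\y_\xi)$ and the other one a sequence $(\x_n)$ as in the statement. So, if there are no such sequences, all rivals have countable coinitiality. Then $\X$ is tame and balanced, and Theorem~\ref{thm:main} applies. Evaluating $(\y_\xi)$ at any $\omega\in D_{\y_0}$ gives a copy of $\aleph_1^\op$ in a decision path, whence the second statement. If $\X$ is countable, the time axis constructed in the proofs of Theorems~\ref{thm:main} and~\ref{thm:schedule} is countable and dense, with a least and without a greatest element. By Cantor's theorem, it is isomorphic to $\Q_+$.
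\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinal}]
(Ad necessity): Order consistency and maximality follow from Theorem~\ref{thm:exact}. A separating clock embeds each $h_w$ into $\T$, so decision paths are well-ordered. In a well-order, separation forces $\T_h$ to have a greatest element for every fork $h$. So forks have last elements, which gives the smallest common nodes.

(Ad sufficiency): Assigning to $\x$ the order type of $\past(\x)\setminus\{\x\}$ defines a clock on a sufficiently large ordinal. By Theorem~\ref{thm:schedule}, it suffices to show that every fork $h$ has a last element. For forks of the first kind, this is assumed. Otherwise, $h$ is the common past of two incomparable random moves. Let $\x,\y$ be the first elements of their arms. The pair $\x,\y$ has singleton arms, so by Proposition~\ref{prop:max} there is $\omega\in D_\x\cap D_\y$. For $v\in\x(\omega)$ and $w\in\y(\omega)$, \eqref{eq:meet} gives $h=h_v\cap h_w$. Hence $h$ is also of the first kind.
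\end{proof}

The next proof uses the following consequence of Adam-Day's characterisation of continuous gradability in \cite{AD22}. \emph{Let $P$ be a forest order with a first element, in which any two elements have a greatest lower bound and every maximal chain is isomorphic to a real interval. If there is a strictly increasing map $P\to\R$, then there is one, $\theta$, that maps $\past(x)$ onto $[0,\theta(x)]$ for every $x$.} The insertion of intervals below is the road space construction, which is also used there.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
(Ad necessity): Take a separating schedule on $\R_+$. An initial segment of $\R_+$ without greatest element is $\R_+$ or of the form $[0,t)$. So separation gives Condition~1, and Lemma~\ref{lem:coinit} gives Condition~2. Choosing a point in each $\T_\x$ gives Condition~3. A clock maps each past onto a real interval, which excludes immediate predecessors. Maximality in the case of action path \sdf{} data follows from Theorem~\ref{thm:schedule}.

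(Ad sufficiency): Let $\varphi$ be a map as in Condition~3. Put $J_\y=(0,1]$ if $\y$ has an immediate predecessor $\y^-$, and $J_\y=\{1\}$ otherwise. Let $P=\{(\y,s)\mid s\in J_\y\}$, ordered lexicographically. This forest order is dense. Sending $(\y,s)$ to $(1-s)\varphi(\y^-)+s\varphi(\y)$ in the first case, and to $\varphi(\y)$ in the second, defines a strictly increasing map.

By Condition~1, incomparable $\x,\y$ have a greatest lower bound $\z$, and then $(\z,1)$ is that of $(\x,r)$ and $(\y,s)$. As every past has a first element, it follows that $P$ has one.

Next, every non-empty subset $A$ of a past in $P$ has a supremum in that past. By Condition~2, the first coordinates of $A$ have a supremum $\z$ in the corresponding past in $\X$. If it is attained, the supremum of $A$ is $(\z,\sup\{s\mid(\z,s)\in A\})$. Otherwise $\z$ has no immediate predecessor, and the supremum is $(\z,1)$.

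Each maximal chain of $P$ is therefore dense, conditionally complete, and embeddable into $\R$. Choosing one of its points in every rational interval that meets its image gives a countable order-dense subset. So it is isomorphic to a real interval.

Take $\theta$ as in Adam-Day's theorem and put $\T_\y=\theta(\{\y\}\times J_\y)$. This is a schedule on $\R_+$ in which each $\T_\y$ has a greatest element. By Condition~1, it is separating. If there are no immediate predecessors, it is a clock. Now apply Theorem~\ref{thm:schedule}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $C$ lie over $h$ and put $\kappa=\chi(C)$. Take a strictly decreasing coinitial sequence $(c_\xi)_{\xi<\kappa}$ in $C$, and let $c'_\xi=(\xi,0)$ in the rival. Put $K_\xi=\T_{\past(c_\xi)}$ and $K'_\xi=\T_{\past(c'_\xi)}$. Along a chain, the sets $\T_x$ are disjoint, so passing from nested histories to their sets of times commutes with intersections. Hence $(K_\xi)$ and $(K'_\xi)$ are strictly decreasing sequences of initial segments of $\T$, both with intersection $\T_h$. As $\kappa$ is regular, we can recursively choose a strictly increasing sequence $(\xi_\nu)_{\nu<\kappa}$ in $\kappa$ with
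\[ K_{\xi_{\nu+1}}\subseteq K'_{\xi_\nu}\qquad\text{and}\qquad K'_{\xi_{\nu+1}}\subseteq K_{\xi_\nu}. \]
For a limit $\lambda<\kappa$, the histories $G=\bigcap_{\nu<\lambda}\past(c_{\xi_\nu})$ and $G'=\bigcap_{\nu<\lambda}\past(c'_{\xi_\nu})$ thus satisfy $\T_G=\T_{G'}$. Now $G'$ ends with a copy of $\N$. Choosing a time for each element of that copy gives a countable cofinal subset of $\T_G$, and the elements of $G$ to which these times belong are cofinal in $G$. So $(c_{\xi_\nu})_{\nu<\kappa}$ is a ladder.
\end{proof}

\begin{proof}[Proof of the claims in Example~\ref{ex:all}]
(Ad 1): The three conditions of Theorem~\ref{thm:real} are evident. Under a clock, the time of the first Bermudan date would be the immediate successor of the time of the root. This contradicts Lemma~\ref{lem:coinit} for the open cone $(0,\infty)$.

(Ad 2): Order consistency and the conditions of Theorem~\ref{thm:real} are again evident. Every incomparable pair is detached and has one finite and one infinite arm. Apply Proposition~\ref{prop:max} and Theorem~\ref{thm:exact}.

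(Ad 3): The two cones over the root are rivals of coinitialities $\aleph_0$ and $\aleph_1$.

(Ad 4): The only rivals are the two cones over the root, both of coinitiality $\aleph_1$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}, the \sdf{} is representable iff $L_E$ has a ladder. The increasing enumeration of a closed unbounded set disjoint from $E$ is a ladder, since each of its histories $G_\lambda$ has a last element.

Conversely, let $(c_\nu)$ be a ladder, with $c_\nu$ in the summand of $L_E$ indexed by $\xi_\nu$. Summands are well-ordered, so each contains only finitely many terms. Hence, for a limit $\lambda<\aleph_1$, the supremum $\sigma(\lambda)=\sup_{\nu<\lambda}\xi_\nu$ is not attained, and $G_\lambda$ ends with the whole summand indexed by $\sigma(\lambda)$. It follows that $\sigma(\lambda)\notin E$. As $\sigma$ is strictly increasing and continuous on the limit ordinals, its range is closed and unbounded.
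\end{proof}

\end{document}
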